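\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Ol}{\mathsf{O}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\Dav}{\mathsf{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cm}{cm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\begin{document}

\title{The Olson and the Strong Davenport constants in growing rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Olson constant $\Ol(G)$ of a finite abelian group $G$ is the least $\ell$ such that any $\ell$ distinct elements of $G$ include a non-empty set with sum zero. For $G=C_p^r$ it is known to be $(r-1+o(1))p$ if the rank $r$ is fixed, and to equal the Davenport constant $r(p-1)+1$ if $r\ge p$. We prove upper bounds that are uniform in the rank. In particular, $\Ol(C_p^r)\le (r-1+\varepsilon)(p-1)$ as soon as $p\ge (2r)^{C(\varepsilon)}$, and a polynomial condition is necessary. Thus, the least rank for which the two constants coincide is $p^{\Theta(1)}$. The bounds extend to the Strong Davenport constants and to homocyclic $p$-groups. They also show, for all $p$ and $r$, that each minimal zero-sum sequence of maximal length over $C_p^r$ has a term of multiplicity at least $p/(2r)^{C}$.
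\end{abstract}

\maketitle

\section{Introduction}

A subset of a finite abelian group $G$, or a sequence over $G$, is zero-sumfree if none of its non-empty parts has sum zero. The Olson constant $\Ol(G)$ exceeds by one the largest cardinality of a zero-sumfree set. The Davenport constant $\Dav(G)$ is defined in the same way for sequences, so that $\Ol(G)\le\Dav(G)$.

The study of $\Ol(G)$ began with Erd\H{o}s and Heilbronn \cite{EH}, and Szemer\'edi \cite{Sz} showed that $\Ol(G)=O(\sqrt{|G|})$. For cyclic groups of prime order the value was found by Balandraud \cite{Ba}. For cyclic groups of large order it was recently found by Han and Zhong \cite{HZ} (also see Liu \cite{Liu}).

Now, let $p$ be a prime. Olson \cite{Ols} proved that $\Dav(C_p^r)=r(p-1)+1$, and a simple example shows that $\Ol(C_p^r)>(r-1)(p-1)$. So, the problem is to locate the excess
\[
\Ol(C_p^r)-(r-1)(p-1)
\]
in the interval $[1,p]$. For $r=2$ and large $p$ the excess equals $\Ol(C_p)$, by work of Gao, Ruzsa, and Thangadurai \cite{GRT} (also see \cite{BS}). Nguyen and Vu \cite{NV} proved that it is $o(p)$ for $r=3$ and conjectured the same for each fixed $r$. Their conjecture was proved by Pohoata and Zakharov \cite{PZ}, by an induction on the rank that involves repeatedly iterated parameters and comes with no explicit threshold for $p$. At the other end, Gao and Geroldinger \cite{GG} showed that the excess equals $p$ for $r\ge 2p+1$.

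The passage from one regime to the other is a main theme of a paper of Ordaz, Philipp, Santos, and Schmid \cite{OPSS}. They bounded the excess from below by approximately $\min\{r,p\}+\sqrt{2\max\{0,p-r\}}$, and they raised the question of how close this is to the truth. As far as we know, no upper bound other than the trivial one has been available if $r$ grows even like $\log p$. In particular, it was conceivable that $\Ol(C_p^r)=\Dav(C_p^r)$ already for such ranks.

We now describe our results, for simplicity only for elementary $p$-groups. We show that, with absolute constants and for all $p$ and $r$,
\begin{equation}\label{eq_intro}
\Ol(C_p^r)=(r-1)(p-1)+O\Bigl(p\Bigl(\frac{\log 2r}{\log p}\Bigr)^{c}\Bigr),\qquad c>0.
\end{equation}
Hence, the conjecture of Nguyen and Vu remains true throughout the range $r=p^{o(1)}$, and the excess is at most $\varepsilon p$ once $p\ge(2r)^{C(\varepsilon)}$. By the lower bound just recalled, this fails for $p<r/\varepsilon$. The change of regime thus takes place when the rank is a power of $p$ (see Corollary \ref{co_olson}).

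We deduce this from a bound for sequences with restricted multiplicities (Theorem \ref{thm_main}), which covers all the Strong Davenport constants of \cite{OPSS} and also applies to homocyclic $p$-groups. It has consequences for the inverse problem associated to $\Dav(C_p^r)$. Reiher \cite{Re} proved that, for $r=2$, each minimal zero-sum sequence of maximal length has a term of multiplicity $p-1$. We show that, for each $r$, such a sequence has a term of multiplicity at least $p/(2r)^C$, and that at least $p-(2r)^C$ of its terms are repetitions (Corollary \ref{co_inverse}).

The proof starts from Olson's argument, in which the product of the elements $1-X^a$ vanishes in the group algebra. We divide a set into blocks and replace the product over a block by an element that behaves as if the block were contained in a generic hyperplane (Section \ref{sec_constr}). This saves one dimension. A generic hyperplane is also used in \cite{PZ}; here we reach it by inverting a derivation, and we need no structure theorem for the given set. What we do need is that each set of more than polynomially many vectors has a subset with many subsums. This is proved in Section \ref{sec_thin} by an entropy argument. It relies on a variant of the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}, which we derive in Section \ref{sec_lattice}.

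\section{Preliminaries}

We collect the notation used in the paper. For sequences it agrees with \cite{OPSS}.

\subsection{General notation}
We write $C_n$ for a cyclic group of order $n$, and $p$ always denotes a prime. Logarithms are natural. The letters $c$, $C$, $C'$ and $c_1,c_2,\dots$ denote positive absolute constants, and $C$ may change from one occurrence to the next.

\subsection{Sequences and sets}
A sequence $S$ over $G$ is a finite multiset, written multiplicatively, and we identify sets with squarefree sequences. We write $|S|$ for the length, $\sigma(S)$ for the sum, $\mathsf v_g(S)$ for the multiplicity of $g$, and $\mathsf h(S)$ for the largest multiplicity. The set of sums of all subsequences, including the empty one, is $\Sigma_0(S)$. For $\ell\ge1$, let
\[
\cm_\ell(S)=\sum_{g\in G}\max\{0,\mathsf v_g(S)-\ell\}.
\]
Then $\SD_{(k,\ell)}(G)$ is the largest length of a minimal zero-sum sequence $S$ with $\cm_\ell(S)\le k$, and $\SD_k(G)=\SD_{(k,1)}(G)$. The Strong Davenport constant is $\SD_0(G)$. All these numbers are at most $\Dav(G)$, and by \cite[Lemma 3.3]{OPSS}
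\begin{equation}\label{eq_SD}
\Ol(G)=\SD_1(G)\le\SD_0(G)+1 .
\end{equation}
If $n$ is a prime power, then $\Dav(C_n^r)=r(n-1)+1$ by \cite{Ols}.

\subsection{The group algebra}\label{ss_alg}
Let $F=\mathbb F_p(t_1,\dots,t_r)$ with indeterminates $t_i$. We write the elements of $F[G]$ as $g=\sum_x g_xX^x$. For a sequence $S$ over $G$, let $\cR(S)$ be the span of the elements $X^{\sigma(T)}$, where $T$ is a subsequence of $S$. Let $\cR^+(S)$ be the span of those with $T$ non-empty. If $S$ is zero-sumfree, then $0\notin1+\cR^+(S)$.

For the rest of this section and in Section \ref{sec_constr}, let $G=C_p^r=\mathbb F_p^r$. For a polynomial $f\in F[x_1,\dots,x_r]$, let $\langle g,f\rangle=\sum_xg_xf(x)$. For $d\in\mathbb Z$, let
\[
I^d=\{g\in F[G]\colon \langle g,f\rangle=0\text{ whenever }\deg f<d\};
\]
thus $I^d=F[G]$ for $d\le0$. Expanding $f(x+y)$ shows that $I^dI^e\subset I^{d+e}$. The augmentation $\epsilon(g)=\langle g,1\rangle$ is a ring homomorphism with kernel $I^1$.

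Let $\xi(x)=t_1x_1+\dots+t_rx_r$, and let $\partial$ be the $F$-linear derivation of $F[G]$ with $\partial X^x=\xi(x)X^x$. It preserves $\cR(S)$ and $\cR^+(S)$. Since $\langle\partial g,f\rangle=\langle g,\xi f\rangle$, we have $\partial I^d\subset I^{d-1}$.

\begin{df}
Let $\Lambda$ be a positive integer. A non-empty set $Y\subset G$ is \emph{$\Lambda$-rich} if for each integer $L$ with $0\le L\le\min\{\Lambda|Y|,p-1\}$ there is some $q\in\cR(Y)\cap I^L$ with $\epsilon(\partial^Lq)=1$.
\end{df}

\section{A construction in the group algebra}\label{sec_constr}

In this section, we construct the elements that replace Olson's products. For $T\subset G$, let $U_T=\prod_{a\in T}(1-X^a)$. Then $U_T$ lies in $1+\cR^+(T)$ and annihilates all polynomials of degree less than $|T|$. The following result provides an element with almost the same properties, even if $\xi$ is counted with degree only $1/K$.

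\begin{thm}\label{thm_constr}
Let $K,N\ge2$ be integers such that each subset of $G=C_p^r$ with at least $N$ elements is $8K$-rich. Let $A\subset G$ with $2K|A|<p$. Then there is some $g\in1+\cR^+(A)$ such that
\[
\langle g,\xi^jf\rangle=0\quad\text{whenever}\quad \frac jK+\deg f<|A|-4KN .
\]
\end{thm}

We fix $K$, $N$, and $A$ as in the theorem, and we set $s=|A|$. We obtain $g$ from $U_A$ by successive corrections, and the next definition keeps track of the elements of $A$ that these use up.

\begin{df}
Let $j\ge0$ and $\nu$ be integers. A \emph{$(j,\nu)$-term of depth $\mu$}, where $\mu\ge0$ is an integer, is a product $hU_T$ with $h\in\cR(B)\cap I^\mu$, where $B,T\subset A$ are disjoint and
\[
2K|B|\le\mu+j,\qquad \mu+|T|\ge\nu .
\]
We denote the span of all $(j,\nu)$-terms by $\cM_j^\nu$.
\end{df}

Clearly, $\cM_j^\nu\subset I^\nu$ and $U_A\in\cM_0^s$. From
\begin{equation}\label{eq_leibniz}
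\partial(hU_T)=(\partial h)U_T+\xi(\sigma(T))\,hU_T-\sum_{a\in T}\xi(a)\,hU_{T\setminus\{a\}}
\end{equation}
we get $\partial\cM_j^\nu\subset\cM_{j+1}^{\nu-1}$; here the first summand is given depth $\max\{0,\mu-1\}$.

\begin{lem}\label{lem_key}
If $j\ge4KN$ and $\nu\le s-j/K$, then
\[
\cM_j^\nu\subset\cM_j^{\nu+1}+\partial^j\bigl(\cR^+(A)\cap I^{\nu+j}\bigr).
\]
\end{lem}

\begin{proof}
Let $\mathcal N$ denote the right-hand side, and let $\theta=hU_T$ be a $(j,\nu)$-term of depth $\mu$, with $B$ as in the definition. If $\mu+|T|>\nu$, and in particular if $\mu>\nu$, then $\theta\in\cM_j^{\nu+1}$. So, we assume that $\mu+|T|=\nu$ and, by descending induction, that all $(j,\nu)$-terms of larger depth lie in $\mathcal N$.

The set $A\setminus(B\cup T)$ has at least
\[
s-\nu+\mu-\frac{\mu+j}{2K}\ge\frac jK+\mu-\frac{\mu+j}{2K}\ge\frac{\mu+j}{2K}
\]
elements. Let $R$ be a subset of it of cardinality $\lfloor(\mu+j)/2K\rfloor$, and let $b\in R$. As $(\mu+j)/2K\ge2N\ge4$, we have $|R|-1\ge(\mu+j)/4K\ge N$. Thus $R\setminus\{b\}$ is $8K$-rich. The number $L=2(\mu+j)$ satisfies $L\le8K(|R|-1)$ and $L\le2K(\nu+j/K)\le2Ks<p$. Multiplying the element given by richness by $X^b$, we get some $q\in\cR^+(R)\cap I^L$ with $\epsilon(\partial^Lq)=1$. For $0\le i\le L$, let $q_i=\partial^{L-i}q$. Then
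\[
q_i\in\cR^+(R)\cap I^i,\qquad\partial q_i=q_{i-1}\ \text{ for } i\ge1,\qquad\epsilon(q_0)=1 .
\]

The elements $U_E$ with $E\subset R$ span $\cR(R)$, and $\epsilon(U_E)=0$ for $E\ne\emptyset$. Hence $\theta-q_0\theta$ is a linear combination of elements $hU_{T\cup E}$ with $\emptyset\neq E\subset R$, and these are $(j,\nu+1)$-terms. It remains to show that $q_0\theta\in\mathcal N$.

Let $m=2\mu+j$, so that $m+j=L$, and let
\[
g'=\sum_{i=0}^{m-1}\binom{-j}{i}q_{i+j}\,\partial^i\theta .
\]
As $\partial^i\theta\in\cR(B\cup T)\cap I^{\nu-i}$, we have $g'\in\cR^+(A)\cap I^{\nu+j}$. There are integers $n_i$ with
$(1+y)^j\sum_{i<m}\binom{-j}{i}y^i=1+\sum_{i=m}^{L-1}n_iy^i$, and the Leibniz rule gives
\[
\partial^jg'=q_0\theta+\sum_{i=m}^{L-1}n_i\,q_i\,\partial^i\theta .
\]
Let $m\le i<L$. By \eqref{eq_leibniz}, $\partial^i\theta$ is a linear combination of elements $h'U_{T'}$ with $T'\subset T$ and $h'\in\cR(B)\cap I^{\mu'}$, where $\mu'\ge0$ and $\mu'+|T'|\ge\nu-i$. Now, $q_ih'\in\cR(B\cup R)\cap I^{\mu'+i}$ and
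\[
2K|B\cup R|\le2(\mu+j)=m+j\le(\mu'+i)+j .
\]
So $q_ih'U_{T'}$ is a $(j,\nu)$-term of depth $\mu'+i\ge m>\mu$, and it lies in $\mathcal N$ by the induction hypothesis. Thus $q_0\theta\in\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_constr}]
Let $\nu_j=s-\min\{j,\,4KN+\lfloor j/K\rfloor\}$. Then $\nu_{j-1}-\nu_j\in\{0,1\}$, and so $\nu_j+j$ is non-decreasing. We show by induction on $j$ that there is some $g\in1+\cR^+(A)$ with
\[
\partial^jg\in\cM_j^{\nu_j}\quad\text{and}\quad\partial^ig\in I^{\nu_i}\ \text{ for }0\le i\le j .
\]
For $j=0$ we take $U_A$. Let $j\ge1$, and suppose that $g$ has these properties for $j-1$. Then $\partial^jg\in\cM_j^{\nu_{j-1}-1}$, and if $\nu_j=\nu_{j-1}-1$ we keep $g$.

Suppose that $\nu_j=\nu_{j-1}$. Then $j>4KN$ and $\nu_j=s-4KN-\lfloor j/K\rfloor$. By Lemma \ref{lem_key} with $\nu=\nu_j-1$, there is some $g'\in\cR^+(A)\cap I^{\nu_{j-1}+j-1}$ with $\partial^j(g-g')\in\cM_j^{\nu_j}$. For $i<j$ we have $\partial^ig'\in I^{\nu_{j-1}+j-1-i}\subset I^{\nu_i}$. So $g-g'$ has the required properties.

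We stop when $\nu_j\le0$. Then $\partial^ig\in I^{\nu_i}$ for all $i\ge0$, and $\nu_i\ge s-4KN-i/K$.
\end{proof}

\section{Lattices without dense sublattices}\label{sec_lattice}

This section contains the facts from the geometry of numbers that we use to verify the hypothesis of Theorem \ref{thm_constr}.

A lattice is a discrete subgroup of a Euclidean space. Its determinant is taken in its span, and the zero lattice has determinant $1$. For a primitive sublattice $\cL'\subset\cL$, we identify $\cL/\cL'$ with the projection of $\cL$ orthogonal to $\cL'$, so that $\det\cL=\det\cL'\cdot\det(\cL/\cL')$. Only finitely many sublattices have determinant below a given bound. We call $\cL$ \emph{sparse} if all its sublattices have determinant at least $1$.

Let $\rho_s(Y)=\sum_{y\in Y}e^{-\pi|y|^2/s^2}$. For $\cL$ of rank $d$ and $t\ge1$, Poisson summation yields the standard relations (see, e.g., \cite{RS})
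\begin{equation}\label{eq_poisson}
\begin{gathered}
\rho_s(x+\cL)\le\rho_s(\cL)\le\rho_s(\cL')\,\rho_s(\cL/\cL'),\\
\rho_{ts}(\cL)\le t^d\rho_s(\cL),\qquad\rho_1(\cL)=\rho_1(\cL^*)/\det\cL .
\end{gathered}
\end{equation}

Regev and Stephens-Davidowitz \cite{RS} proved that $\rho_s(\cL)\le3/2$ for sparse $\cL$ and $s\le c/\log 2d$; for recent related work see \cite{LRR}. We need an estimate without a logarithm of the rank.

\begin{pro}\label{pro_RM}
If $\cL$ is a sparse lattice of rank $d$, then $\rho_s(\cL)\le\exp(Cds^6)$ for all $s>0$.
\end{pro}

The proof is the variational argument of \cite{RS}, with a different input from convex geometry. Let $\gamma_s$ be the probability measure on $\mathbb R^d$ with density $s^{-d}e^{-\pi|x|^2/s^2}$.

\begin{lem}\label{lem_position}
There is an absolute constant $s_0>0$ such that each symmetric convex body in $\mathbb R^d$ has a linear image $Q_1$ of volume $1$ with $\gamma_s(Q_1)\ge\exp(-Cds^6)$ for $0<s\le s_0$.
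\end{lem}

\begin{proof}
Let $B$ be the Euclidean unit ball, and let $N(P,Q)$ be the least number of translates of $Q$ that cover $P$. By Pisier's theorem on regular $M$-positions \cite[Chapter 7]{Pi}, there is a linear image $Q$ of the body such that
\[
\max\{N(Q,tB),\,N(B,tQ),\,N(Q^\circ,tB)\}\le\exp(Cdt^{-3/2})\quad\text{for all }t\ge1 .
\]
In particular $\vol Q\le(C/\sqrt d)^d$, so the dilate $Q_1$ of $Q$ of volume $1$ contains $c\sqrt d\,Q$. Let $\mathbf g$ be a standard Gaussian vector. It suffices to show that $\Pr(\mathbf g\in R\sqrt d\,Q)\ge\exp(-CdR^{-6})$ for all $R$ exceeding an absolute constant. The Gaussian inequalities that we use can be found in \cite{LT}.

Let $t\ge1$ and $T=Q^\circ\cap tB$. We have $N(Q^\circ,uB)\le(C/u)^d$ for $u\le1$, and so Dudley's inequality gives
\[
\E\max_{x\in T}\langle\mathbf g,x\rangle\le C\int_0^t\sqrt{\log N(Q^\circ,uB)}\,du\le C\sqrt d\,t^{1/4}.
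\]
By the equivalence of Gaussian moments and Markov's inequality, it follows that $\Pr(\mathbf g\notin b\sqrt d\,t^{1/4}T^\circ)\le c_1b^{-6}$ for all $b>0$. The body $T^\circ\subset Q+t^{-1}B$ is covered by $N(B,tQ)$ translates of $2Q$, and translating a symmetric convex body does not increase its Gaussian measure. Therefore
\[
\Pr(\mathbf g\in R\sqrt d\,Q)\ge\frac{1-c_1b^{-6}}{N(B,tQ)}\quad\text{whenever }R=2bt^{1/4}.
\]
First, take $t=c_2d^{2/3}$ with $c_2$ so large that $N(B,tQ)=1$. This gives the lower bound $1-c_3dR^{-6}$, which suffices if $c_3dR^{-6}\le1/2$. Otherwise, take $b=(2c_1)^{1/6}$ and $t=(R/2b)^4\ge1$. This gives $\frac12\exp(-CdR^{-6})$, which suffices as $dR^{-6}>1/(2c_3)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro_RM}]
By \eqref{eq_poisson} we may assume that $s\le s_0$. Let $\cV(\cL)$ be the Voronoi cell of $\cL$ in its span. By symmetry, $\gamma_s(y+\cV(\cL))\ge e^{-\pi|y|^2/s^2}\gamma_s(\cV(\cL))$. Summing over $y\in\cL$ gives $\rho_s(\cL)\gamma_s(\cV(\cL))\le1$. So, it suffices to prove, with the constant of Lemma \ref{lem_position}, that
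\[
\gamma_s(\cV(\cL))\ge\exp(-Cds^6).
\]
We use induction on $d$.

Suppose that $\cL$ has a sublattice $\cL'$ of determinant $1$ with $0<\rk\cL'<d$. Then $\cL'$ is primitive, and $\cL'$ and $\cL/\cL'$ are sparse. The orthogonal product $\cV(\cL')\times\cV(\cL/\cL')$ is a fundamental domain of $\cL$, and no fundamental domain has larger measure than the Voronoi cell. So, the claim follows from the induction hypothesis.

In general, we may shrink $\cL$ until some non-zero sublattice has determinant $1$. Thus, it remains to treat sparse lattices of determinant $1$. These form a compact set by Mahler's criterion. For $\cV=\cV(\cL)$ and a linear map $\Phi$ of determinant $1$, we have
\[
\gamma_s(\cV(\Phi\cL))=s^{-d}\int_{\cV}\max_{y\in\cL}e^{-\pi|\Phi(x-y)|^2/s^2}\,dx .
\]
This is continuous in $\Phi$. So, we may assume that $\cL$ minimizes $\gamma_s(\cV(\cL))$ on this compact set, and that it has no sublattice $\cL'$ as above. Then, for each symmetric matrix $T$ of trace zero, $e^{uT}\cL$ is sparse for small $|u|$.

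For $\Phi=e^{uT}$ the integrand is uniformly Lipschitz in $u$ near $0$. For $x$ in the interior of $\cV$ it equals $e^{-\pi|\Phi x|^2/s^2}$ when $|u|$ is small. By dominated convergence, $\gamma_s(\cV(e^{uT}\cL))$ and $\gamma_s(e^{uT}\cV)$ have the same derivative at $u=0$, and by minimality this derivative is zero. By a theorem of Cordero-Erausquin, Fradelizi, and Maurey \cite{CFM}, $u\mapsto\gamma_s(e^{uT}Q)$ is log-concave for each symmetric convex body $Q$ and each symmetric matrix $T$. Hence $\gamma_s(\cV)\ge\gamma_s(e^T\cV)$. By polar decomposition, $\cV$ has the largest measure among its linear images of volume $1$, and Lemma \ref{lem_position} completes the proof.
\end{proof}

We use the proposition through two consequences.

\begin{co}\label{co_lattice}
Let $\cL$ be a lattice of rank $d$.
\begin{enumerate}
\item For each $s>0$ there is a primitive sublattice $\cL'$ with
\[\rho_s(\cL)\le e^{Cd}s^{\rk\cL'}/\det\cL'.\]
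\item If $\cL$ is sparse, then at most $\exp(Cb^{3/2}d^{1/4}j^{3/4})$ points are a sum of at most $j$ vectors of $\cL$ of length at most $b$.
\end{enumerate}
\end{co}

\begin{proof}
1. By scaling, let $s=1$. Let $\cL'$ be a sublattice, possibly zero, of least determinant; it is primitive. Then $\cL/\cL'$ is sparse. So is the dual of $\cL'$, because all quotients of $\cL'$ have determinant at most $1$. The claim follows from \eqref{eq_poisson} and Proposition \ref{pro_RM}.

\noindent
2. We may assume that $d,j\ge1$. The number of points of $\cL$ of length at most $b\sqrt j$ is at most $e^{\pi b^2j/s^2}\rho_s(\cL)$. For $s^8=b^2j/d$ this is at most $\exp(Cb^{3/2}d^{1/4}j^{3/4})$. Given at most $j$ vectors $v_i$ of length at most $b$, there are signs with $|\sum\pm v_i|\le b\sqrt j$, and we may assume that at most half of the signs are negative. So $\sum v_i$ is a point of length at most $b\sqrt j$ plus twice a sum of at most $j/2$ such vectors. We iterate this and sum a geometric series in the exponent.
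\end{proof}

\section{Sets with few subsums}\label{sec_thin}

In this section, we show that all sets of more than polynomial size are rich. The obstruction to richness is the following property.

\begin{df}
Let $\Lambda\ge2$ be an integer. A set $A\subset C_p^r$ is \emph{$\Lambda$-thin} if, for each non-empty $Y\subset A$ and each $h\ge0$, no coset of a subgroup of rank $h$ contains more than $\binom{\Lambda|Y|+h}{h}$ elements of $\Sigma_0(Y)$.
\end{df}

\begin{thm}\label{thm_thin}
There is an absolute constant $C$ such that, for $p\ge(\Lambda r)^C$, each $\Lambda$-thin subset of $C_p^r$ has at most $(2r)^{\Lambda^C}$ elements.
\end{thm}

We prove this by finding a subgroup of half the rank that contains a fixed proportion of the set. The next lemma is the source of this subgroup. Its proof minimizes an entropy functional and compares the minimizer with its conditionings on a sum, a device we take from Gowers, Green, Manners, and Tao \cite{GGMT}. We write $\HH$ for the Shannon entropy. We also use an inequality of Marton \cite{Ma}: if a probability measure on $S^m$ has relative entropy $\delta$ with respect to a product measure, then the two measures can be coupled so that the expected number of differing coordinates is at most $\sqrt{m\delta}$.

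\begin{lem}\label{lem_entropy}
There is an absolute constant $C$ with the following property. Let $\kappa\ge2$ and $r\ge\kappa^C$. Let $\phi$ be a map from a finite non-empty set $S$ to a real vector space. Suppose that, for each $j\ge0$, at most $\exp(\kappa r^{1/4}j^{3/4})$ vectors are a sum of at most $j$ terms $\pm\phi(x)$ with $x\in S$. Then some subspace of dimension at most $r/4$ contains $\phi(x)$ for at least $\exp(-\kappa^C)|S|$ elements $x\in S$.
\end{lem}

\begin{proof}
Let $M=\lceil\kappa^{C'}\rceil$ with $C'$ sufficiently large, and suppose that $r\ge M^2$. Let $m=\lceil rM^{-9/8}\rceil$, so that $M^{7/8}\le m\le2rM^{-9/8}$. For a probability measure $\nu$ on $S$, let $x_1,x_2,\dots$ be independent with law $\nu$, let $Z_j=\phi(x_1)+\dots+\phi(x_j)$, and let $h_\nu(j)=\HH(Z_j)$. By assumption, $h_\nu(j)\le\kappa r^{1/4}j^{3/4}$.

We fix a measure $\nu$ that minimizes
\[
\Psi(\nu)=h_\nu(m)-\frac m2\HH(\nu),
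\]
and we write $h=h_\nu$. Comparison with the uniform measure gives
\begin{equation}\label{eq_large}
\HH(\nu)\ge\log|S|-2\kappa M^{9/32}.
\end{equation}

The increment $\iota_j=h(j)-h(j-1)$ is the mutual information of $x_1$ and $Z_j$. Thus it is non-negative and non-increasing in $j$. In particular, $\iota_{Mm}\le h(Mm)/(Mm)\le\kappa M^{1/32}$. Hence there is a multiple $k$ of $m$ with $Mm<k\le2Mm$ and
\[
\iota_{k-m}-\iota_k\le\kappa M^{-31/32}.
\]
We claim that $\iota_k\le1/10$.

Let $\nu_y$ and $P_y$ be the laws of $x_1$ and of $(x_1,\dots,x_m)$, conditioned on $Z_k=y$. All marginals of $P_y$ equal $\nu_y$. Below, $y$ is distributed as $Z_k$. The mutual information of $Z_k$ with $Z_m$, and also with $(x_1,\dots,x_m)$, is $h(k)-h(k-m)$, which lies between $m\iota_k$ and $m\iota_{k-m}$. Therefore
\begin{equation}\label{eq_cond}
\E\,\HH(\nu_y)=\HH(\nu)-\iota_k,\qquad\HH(Z_m\mid Z_k)\le h(m)-m\iota_k .
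\end{equation}
Moreover, the average relative entropy of $P_y$ with respect to $\nu_y^{\otimes m}$ is
\[
m\HH(x_1\mid Z_k)-\HH(x_1,\dots,x_m\mid Z_k)=h(k)-h(k-m)-m\iota_k\le m\kappa M^{-31/32}.
\]
By Marton's inequality there are random variables $x_1',\dots,x_m'$, with joint law $\nu_y^{\otimes m}$ given $Z_k=y$, such that the number $J$ of indices $i\le m$ with $x_i'\ne x_i$ satisfies $\E J\le m\kappa^{1/2}M^{-31/64}$. Let $Z'=\phi(x'_1)+\dots+\phi(x'_m)$. As $Z'-Z_m$ is a sum of $2J$ terms $\pm\phi(x)$, the hypothesis and Jensen's inequality give
\begin{align*}
\HH(Z'-Z_m)&\le\log(m+1)+\kappa r^{1/4}(2\,\E J)^{3/4}\\
&\le\log(m+1)+2m\kappa^{11/8}M^{-21/256}\le m/20 .
\end{align*}
So $\E\,h_{\nu_y}(m)=\HH(Z'\mid Z_k)\le\HH(Z_m\mid Z_k)+m/20$. With \eqref{eq_cond} and the minimality of $\nu$ we get
\[
\Psi(\nu)\le\E\,\Psi(\nu_y)\le\Psi(\nu)-\frac m2\iota_k+\frac m{20},
\]
which proves the claim.

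Let $u=\lfloor r/4\rfloor$. As $k\le4rM^{-1/8}$, we have $h(k)\le u/10$, and hence
\[h(u)\le h(k)+u\iota_k\le u/5 .\]
Assume that $\nu(\phi^{-1}(U))\le1/2$ for each subspace $U$ of dimension at most $u$. Sample $u$ independent pairs $(a_i,b_i)$ with law $\nu^{\otimes2}$, and choose one member of each pair by a fair coin. The sum of the images of the chosen elements is distributed as $Z_u$. Given the pairs, its entropy is at least $\log2$ times the rank of the vectors $\phi(b_i)-\phi(a_i)$. With probability at least $1/2$, the vector $\phi(b_i)$ is not in the span of $\phi(a_i)$ and the preceding differences. So the expected rank is at least $u/2$, and $h(u)\ge(u/2)\log2>u/5$, a contradiction.

Thus, there is a subspace $U$ of dimension at most $u$ such that $S'=\phi^{-1}(U)$ satisfies $\nu(S')>1/2$. Then $\HH(\nu)\le\log2+\frac12\log|S'|+\frac12\log|S|$, and \eqref{eq_large} yields the lemma.
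\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_thin}]
We fix $p$ and $\Lambda$, and we denote by $P(r)$ the largest cardinality of a $\Lambda$-thin subset of $C_p^r$. Let $A$ be such a set. Let $\lambda$ be the least positive integer with $2^\lambda>e(\Lambda\lambda+1)$, so that $\lambda\le C\log\Lambda$, and let $d_0=\lambda r$. Then
\begin{equation}\label{eq_binom}
\binom{\Lambda d_0+r}{r}\le\bigl(e(\Lambda\lambda+1)\bigr)^r<2^{d_0}.
\end{equation}

\noindent
Step 1: Passing to integer vectors.
A set $Y$ is dissociated if $|\Sigma_0(Y)|=2^{|Y|}$. By \eqref{eq_binom}, dissociated subsets of $A$ have fewer than $d_0$ elements. If $Y$ is a maximal dissociated subset of a set $A'$, then each element of $A'$ is a difference of two elements of $\Sigma_0(Y)$. In particular,
\begin{equation}\label{eq_trivial}
P(r)\le3^{\lambda r}.
\end{equation}

Starting with $A$, we remove $2d_0^2$ times a maximal dissociated subset of the remaining set. Let $Y$ be the union of the removed sets; it has at most $m=2d_0^3$ elements. Let $b_1,\dots,b_d$, where $d<d_0$, form a maximal dissociated subset of $A\setminus Y$. Let $\pi\colon\mathbb Z^d\to C_p^r$ map the $i$-th unit vector to $b_i$. For each $i$, each removed set has two subsums that differ by $b_i$. Assigning $2d$ of the removed sets to each $i$, we find some $y$ with
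\begin{equation}\label{eq_box}
y+\pi\bigl(\{v\in\mathbb Z^d\colon\|v\|_\infty\le d\}\bigr)\subset\Sigma_0(Y).
\end{equation}
We choose $S_0\subset\{0,\pm1\}^d$ such that $\pi$ maps $S_0$ bijectively onto $A\setminus Y$.

\smallskip\noindent
Step 2: Choosing bases and a Euclidean structure.
For $S\subset S_0$, consider the bases of the real span of $S$ that are contained in $S$. Let $\Delta(S)$ be the largest volume of a parallelepiped spanned by such a basis; it lies between $1$ and $d_0^{d_0/2}$. We obtain $S_{i+1}$ from $S_i$ by removing, $m$ times in succession, a basis of largest volume of the remaining set. The span can drop at most $d$ times. While it does not drop, $\Delta$ does not increase and can be halved at most $d_0^2$ times. So, for some $i\le Cd_0^3$, the sets $S=S_i$ and $S_{i+1}$ have the same span $W$, and $\Delta(S_{i+1})\ge\Delta(S)/2$. We have
\begin{equation}\label{eq_removed}
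|A|\le|S|+Cd_0^7 .
\end{equation}
If $W=0$, then $|S|\le1$; so let $w=\dim W\ge1$. The set $R=S\setminus S_{i+1}$ is a disjoint union of $m$ bases of $W$, each of volume at least $\Delta(S)/2$.

From now on, $W$ carries the Euclidean structure whose unit ball is the ellipsoid of least volume containing $S\cup-S$. Then $|a|\le1$ for $a\in S$. By John's theorem there are weights $\alpha_a\ge0$ with sum $w$ such that $\sum_{a\in S}\alpha_a\,a\otimes a$ is the identity. By the Cauchy--Binet formula, some basis in $S$ has squared volume at least $w!/w^w\ge e^{-w}$. As ratios of volumes do not depend on the Euclidean structure, each of the $m$ bases in $R$ has volume at least $e^{-2w}$. Let
\[
Z=\Bigl\{\sum_{a\in R}\theta_aa\colon0\le\theta_a\le1\Bigr\}.
\]
The Brunn--Minkowski inequality gives $\vol Z\ge e^{-2w}m^w$. For a standard Gaussian vector $\mathbf g$ in $W$ we have $\E\max_{z\in Z}\langle\mathbf g,z\rangle\le|R|=mw$. So, by Sudakov's inequality (see \cite{LT}), $Z$ is covered by $e^{Cw}$ balls of radius $m\sqrt w$.

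\smallskip\noindent
Step 3: Counting subsums.
Let $\cL=\mathbb Z^d\cap W$ and $\Gamma=\cL\cap\ker\pi$. By averaging, some translate $z_0+Z$ with $z_0\in W$ contains at least $\vol Z/\det\cL$ points of $\cL$. Reducing $z_0$ modulo a basis in $S$, we may assume that $\|z_0\|_\infty\le d/2$. Each point of $Z$ has a representation with at most $w$ fractional coefficients $\theta_a$, and so it is within distance $d/2$ of a subsum of $R$ in the maximum norm. Hence, by \eqref{eq_box},
\[
y+\pi(z)\in\Sigma_0(Y\cup\pi(R))\quad\text{for all }z\in\cL\cap(z_0+Z).
\]

By \eqref{eq_poisson}, a ball of radius $m\sqrt w$ contains at most $e^{Cw}\rho_m(\Gamma)$ points of any coset of $\Gamma$. By Corollary \ref{co_lattice}.1, there is a subspace $V$, spanned by elements of $\Gamma$ and of dimension $v$, say, with $\rho_m(\Gamma)\le e^{Cw}m^v/\det(\Gamma\cap V)$. Let $h_0$ be the rank of the group $\pi(\cL\cap V)$, so that $\det(\Gamma\cap V)=p^{h_0}\det(\cL\cap V)$. Let $\cL_1=\cL/(\cL\cap V)$. It follows that the number of distinct elements $y+\pi(z)$ is at least
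\[
e^{-Cw}\frac{m^{w-v}p^{h_0}}{\det\cL_1}.
\]
These elements lie in a coset of $\pi(\cL)$, whose rank $h$ is at most $\min\{r,w-v+h_0\}$. Since $A$ is $\Lambda$-thin and $|Y\cup\pi(R)|\le md_0$, their number is at most
\[
\binom{\Lambda md_0+h}{h}\le m^h\binom{\Lambda d_0+h}{h}\le m^{w-v+h_0}2^{d_0},
\]
by \eqref{eq_binom}. Comparing the two bounds, we get
\begin{equation}\label{eq_det}
\det\cL_1\ge e^{-c_4d_0}(p/m)^{h_0}.
\end{equation}

\smallskip\noindent
Step 4: Halving the rank.
Let $\eta=e^{-4c_4\lambda}$, so that $1/\eta\le\Lambda^C$. By the assumption on $p$, we have $p/m\ge1/\eta$. Let $\cL_2$ be a sublattice of $\cL_1$, possibly zero, that minimizes $\eta^{-\rk\cL_2}\det\cL_2$. It is primitive. We set $\cL_3=\cL_1/\cL_2$ and denote the projection by $\phi\colon\cL\to\cL_3$. By minimality, $\det\cL_2\le\eta^{\rk\cL_2}$ and the lattice $\eta^{-1}\cL_3$ is sparse.

The vectors $\phi(a)$ with $a\in S$ have length at most $1$ and span the same space as $\cL_3$, whence $\det\cL_3\le1$. With \eqref{eq_det} we get
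\[
\eta^{\rk\cL_2}\ge\det\cL_2\ge\det\cL_1\ge\eta^{r/4-h_0}.
\]
So the group $\pi(\ker\phi)$ has rank at most $h_0+\rk\cL_2\le r/4$.

By Corollary \ref{co_lattice}.2, applied to $\eta^{-1}\cL_3$ with $b=1/\eta$, the restriction of $\phi$ to $S$ satisfies the counting hypothesis of Lemma \ref{lem_entropy} with some $\kappa\le\Lambda^C$. Thus, if $r\ge\Lambda^{c_5}$, there is a subspace $U$ of dimension at most $r/4$ that contains $\phi(a)$ for at least $\exp(-\Lambda^C)|S|$ elements $a\in S$. The images of these elements under $\pi$ form a $\Lambda$-thin subset of $\pi(\phi^{-1}(\cL_3\cap U))$, a group of rank at most $r/4+r/4$. In view of \eqref{eq_removed},
\[
P(r)\le\exp(\Lambda^C)\,P(\lfloor r/2\rfloor)+C(\lambda r)^7\quad\text{for }r\ge\Lambda^{c_5}.
\]
For smaller $r$ we have $P(r)\le\exp(\Lambda^C)$ by \eqref{eq_trivial}. The condition on $p$ persists when $r$ decreases, and so the theorem follows after at most $\log_2r$ iterations.
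\end{proof}

\begin{co}\label{co_rich}
Let $\Lambda\ge2$. There is an integer $N$ with $2\le N\le(2r)^{\Lambda^C}$ such that, for $p\ge N$, each subset of $C_p^r$ with at least $N$ elements is $\Lambda$-rich.
\end{co}

\begin{proof}
First, we show that a set that is not $2\Lambda$-thin has a $2\Lambda$-rich subset. Let $Y$ be a subset and $H$ a coset of a subgroup of rank $h$ that violate the definition. The polynomial functions of degree at most $2\Lambda|Y|$ on $H$ form a space of dimension at most $\binom{2\Lambda|Y|+h}{h}$. So they are all annihilated by some non-zero $g\in\cR(Y)$ with coefficients in $\mathbb F_p$ and support in $H$. Each function on $\mathbb F_p^r$ is polynomial, so there is a monomial $x^\beta$ of least degree with $\langle g,x^\beta\rangle\ne0$. Its degree exceeds $2\Lambda|Y|$.

Let $0\le L\le\min\{2\Lambda|Y|,p-1\}$. Choose a divisor $x^{\beta'}$ of $x^\beta$ of degree $|\beta|-L$, and set $q=\sum_xg_xx^{\beta'}X^x$. Then $q\in\cR(Y)\cap I^L$ and $q\notin I^{L+1}$. We have
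\[
\epsilon(\partial^Lq)=\langle q,\xi^L\rangle=\sum_{|\alpha|=L}\frac{L!}{\alpha!}\langle q,x^\alpha\rangle\,t^\alpha\ne0,
\]
because $L<p$ and $\langle q,x^\alpha\rangle\in\mathbb F_p$. After scaling $q$, this shows that $Y$ is $2\Lambda$-rich.

By Theorem \ref{thm_thin}, we can choose $N$ such that, for $p\ge N$, each $2\Lambda$-thin set has fewer than $N/2$ elements. Let $|R|\ge N$. Then at least half of $R$ is covered by disjoint $2\Lambda$-rich subsets $Y_i$. Given $0\le L\le\min\{\Lambda|R|,p-1\}$, write $L=\sum L_i$ with $0\le L_i\le2\Lambda|Y_i|$. Choose $q_i\in\cR(Y_i)\cap I^{L_i}$ with $\epsilon(\partial^{L_i}q_i)=1$. Then $q=\prod q_i$ lies in $\cR(R)\cap I^L$, and $\epsilon(\partial^Lq)=L!/\prod L_i!\ne0$ by the Leibniz rule.
\end{proof}

\section{Results for homocyclic groups}\label{sec_main}

We now combine Theorem \ref{thm_constr} and Corollary \ref{co_rich} to obtain our main result.

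\begin{thm}\label{thm_main}
There is an absolute constant $C$ such that the following holds. Let $n=p^a$ be a prime power, let $r,\ell\ge1$, $K\ge2$, and $0\le k\le n-1$ be integers, and set
\[
\mathcal E=\frac{n-1-k}{K}+\frac{\ell an}{p}\,(2r)^{K^C}.
\]
\begin{enumerate}
\item Each zero-sumfree sequence $S$ over $C_n^r$ with $\cm_\ell(S)\le k$ satisfies
\[|S|\le(r-1)(n-1)+k+\mathcal E .\]
\item We have
\[0\le\SD_{(k,\ell)}(C_n^r)-\bigl((r-1)(n-1)+k+1\bigr)\le\mathcal E .\]
\end{enumerate}
\end{thm}

To prepare the proof, we introduce a weight on $F[G]$, where $G=C_n^r$. Let $e_1,\dots,e_r$ be a basis of $G$. The assignment $X^{e_i}\mapsto\sum_{j<p}y_i^j/j!$ defines a surjective homomorphism from $F[G]$ to $F[y_1,\dots,y_r]/(y_1^n,\dots,y_r^n)$. It is an isomorphism, as the dimensions agree. Let $z_1=y_1/t_1$ and $z_i=y_i-t_iz_1$ for $i\ge2$. Since $n$ is a power of $p$, we can identify
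\[
F[G]=F[z_1,\dots,z_r]/(z_1^n,\dots,z_r^n).
\]
Let $x\in G$ have coordinates $x_1,\dots,x_r$ modulo $p$. Up to terms of degree at least $p$, the element $X^x$ is the exponential of $\sum x_iy_i=\xi(x)z_1+x_2z_2+\dots+x_rz_r$. Thus, if $\bar g$ is the image of $g$ in $F[G/pG]$, then for $|\alpha|<p$ the coefficient of $z^\alpha$ in $g$ is
\begin{equation}\label{eq_coeff}
\frac1{\alpha!}\bigl\langle\bar g,\;\xi^{\alpha_1}x_2^{\alpha_2}\cdots x_r^{\alpha_r}\bigr\rangle .
\end{equation}

We give $z^\alpha$ the weight $\alpha_1/K+\alpha_2+\dots+\alpha_r$. Let $\wt(g)$ be the least weight of a monomial in $g$, with $\wt(0)=\infty$. Then $\wt(gg')\ge\wt(g)+\wt(g')$. For a sequence $S$ over $G$, let
\[
\omega(S)=\max\{\wt(g)\colon g\in1+\cR^+(S)\}.
\]
Multiplication shows that $\omega(ST)\ge\omega(S)+\omega(T)$, and the elements $1-X^x$ show that $\omega(S)\ge|S|/K$. If $S$ is zero-sumfree, then $0\notin1+\cR^+(S)$, and so
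\begin{equation}\label{eq_socle}
\omega(S)\le(r-1+1/K)(n-1).
\end{equation}

\begin{lem}\label{lem_weight}
Let $N$ be as in Corollary \ref{co_rich} for $\Lambda=8K$, and suppose that $p\ge\max\{N,4K\}$. Let $S$ be a sequence over $G$.
\begin{enumerate}
\item If each coset of $pG$ contains at most $h$ terms of $S$, then
\[\omega(S)\ge|S|-4KN\,(h+4K|S|/p).\]
\item If $S$ is squarefree and $|S|\le rn$, then $\omega(S)\ge|S|-20K^2Nr\cdot an/p$.
\end{enumerate}
\end{lem}

\begin{proof}
1. We split $S$ into $h$ sequences, each with terms distinct modulo $pG$. We split each of these into blocks of length $\lfloor(p-1)/2K\rfloor\ge p/4K$ and at most one shorter block. This gives at most $h+4K|S|/p$ blocks. So, it suffices to show that $\omega(A)\ge|A|-4KN$ for each block $A$.

We apply Theorem \ref{thm_constr} to the image of $A$ in $G/pG$, and we lift the resulting element to some $g\in1+\cR^+(A)$. A monomial of weight less than $|A|-4KN$ has degree less than $K|A|<p$. By \eqref{eq_coeff}, it does not occur in $g$.

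\noindent
2. We construct sets $S_i\subset p^iG$ with $|S_i|\le rn/p^i$, for $0\le i\le a-1$, starting with $S_0=S$. For $i\le a-2$, choose a maximal family of disjoint $p$-element subsets of $S_i$ with pairwise distinct sums, each contained in a coset of $p^{i+1}G$. Their sums lie in $p^{i+1}G$ and form $S_{i+1}$. Let $T_i$ be the unused part of $S_i$, and let $T_{a-1}=S_{a-1}$.

For $i\le a-2$, a coset of $p^{i+1}G$ contains fewer than $|S_{i+1}|+p$ elements of $T_i$. Otherwise, we could complete any $p-1$ of them to a subset with a new sum. So, for each $i\le a-1$, such a coset contains at most $2rn/p^{i+1}$ elements of $T_i$.

Choose a sequence $T_i'$ that is mapped onto $T_i$, term by term, under multiplication by $p^i$. Each coset of $pG$ contains at most $2rn/p^{i+1}$ of its terms. If $g\in1+\cR^+(T_i')$, then $g^{p^i}\in1+\cR^+(T_i)$. By the first part,
\[
\omega(T_i)\ge p^i\omega(T_i')\ge p^i|T_i|-4KN(2+4K)rn/p\ge p^i|T_i|-20K^2Nrn/p .
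\]
The terms of $T_0\cdots T_{a-1}$ are sums of disjoint non-empty subsets of $S$, and $\sum_ip^i|T_i|=|S|$. Hence $\omega(S)\ge\sum_i\omega(T_i)$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
1. Let $N$ be as in Lemma \ref{lem_weight}, and choose $C$ such that $Q=20K^2Nr$ is at most $(2r)^{K^C}$. If $p\le Q$, then $\mathcal E\ge n$, and the claim follows from $|S|\le r(n-1)$. So, let $p>Q$.

We write $S=S_0S_1\cdots S_\ell$, where $|S_0|\le k$ and $S_1,\dots,S_\ell$ are squarefree. Each $S_i$ has length at most $rn$. By Lemma \ref{lem_weight}.2,
\[
\omega(S)\ge\frac{|S_0|}{K}+\sum_{i=1}^\ell\Bigl(|S_i|-\frac{Qan}{p}\Bigr)\ge|S|-k+\frac kK-\frac{\ell Qan}{p}.
\]
Comparison with \eqref{eq_socle} gives the assertion.

\noindent
2. Deleting a term of a minimal zero-sum sequence leaves a zero-sumfree sequence, so the upper bound follows from the first part. For $1\le k\le n-1$, the sequence
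\[
S=e_1^k\prod_{i=2}^r\prod_{j=1}^{n-1}(e_i+je_1)
\]
is zero-sumfree and has $\cm_1(S)=k-1$. Appending $-\sigma(S)$ gives the lower bound. For $k=0$ the lower bound follows from the case $k=1$ and \eqref{eq_SD}.
\end{proof}

We first specialize the theorem to the two classical constants.

\begin{co}\label{co_olson}
The following assertions hold, and the first two also hold for $\SD_0$ in place of $\Ol$.
\begin{enumerate}
\item The estimate \eqref{eq_intro} is valid for all $p$ and $r$.
\item For each $\varepsilon>0$ there is some $C(\varepsilon)$ such that, for $n=p^a$,
\[
\Ol(C_n^r)\le(r-1+\varepsilon)(n-1)\quad\text{whenever }p\ge a(2r)^{C(\varepsilon)}.
\]
\item For $p\ge5$, the least $r$ with $\Ol(C_p^r)=\Dav(C_p^r)$ lies between $\frac12p^c$ and $p-1$.
\end{enumerate}
\end{co}

\begin{proof}
We use Theorem \ref{thm_main}.2 with $\ell=1$ and $k\le1$.

\noindent
1. Let $K$ be the largest integer with $K\ge2$ and $(2r)^{K^C}\le\sqrt p$. Then $\mathcal E=O(p/K)$, and $K+1>(\log p/(2\log2r))^{1/C}$. If there is no such integer, then $\log2r/\log p$ is bounded from below, and the bound $\Dav(C_p^r)$ suffices.

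\noindent
2. We take $K=\lceil4/\varepsilon\rceil+1$ and $C(\varepsilon)$ sufficiently large.

\noindent
3. If $\Ol(C_p^r)=\Dav(C_p^r)$, then the theorem with $K=2$ gives $p\le(2r)^{C}$. The upper bound is contained in \cite[Theorem 7.3]{OPSS}.
\end{proof}

Next, we turn to the inverse problem. In \cite[Section 3]{OPSS}, the least $k$ with $\SD_k(G)=\Dav(G)$ is denoted by $k_G$, and its determination is proposed as a weak form of that problem.

\begin{co}\label{co_inverse}
Let $G=C_p^r$, with $p$ and $r$ arbitrary.
\begin{enumerate}
\item For each $\varepsilon>0$ there is some $C(\varepsilon)$ such that each zero-sumfree sequence $S$ over $G$ with $|S|\ge(r-1+\varepsilon)(p-1)$ has $\mathsf h(S)\ge p/(2r)^{C(\varepsilon)}$.
\item Each minimal zero-sum sequence $S$ over $G$ of length $\Dav(G)$ satisfies
\[\mathsf h(S)\ge p/(2r)^C\quad\text{and}\quad\cm_1(S)\ge p-(2r)^C.\]
\item We have $p-(2r)^C\le k_G\le p-1$.
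\end{enumerate}
\end{co}

\begin{proof}
1. We apply Theorem \ref{thm_main}.1 with $k=0$, $\ell=\mathsf h(S)$, and $K=\lceil2/\varepsilon\rceil+1$. This gives $\mathsf h(S)(2r)^{K^C}\ge\varepsilon(p-1)/2$.

\noindent
2. The first inequality follows from the first part with $\varepsilon=1$. For the second, we may assume that $k=\cm_1(S)\le p-1$. Then Theorem \ref{thm_main}.2 with $\ell=1$ and $K=2$ gives $(p-1-k)/2\le(2r)^{C}$.

\noindent
3. This follows from the second part and from the lower bound in Theorem \ref{thm_main}.2 for $k=p-1$.
\end{proof}

\section{Discussion}

The geometric part of the proof serves only to make the dependence on $r$ polynomial. If Theorem \ref{thm_thin} is replaced by the elementary bound \eqref{eq_trivial}, one obtains a short algebraic proof of the theorem of Pohoata and Zakharov, valid for $p\ge C(\varepsilon)^r$.

Our results do not determine the exact value of $\Ol(C_p^r)$, and they give no information for ranks between a small power of $p$ and $p$. If the lower bound of \cite{OPSS} is sharp, then the error term in \eqref{eq_intro} is really $O(r+\sqrt p)$, and the least rank in Corollary \ref{co_olson}.3 is $p-1$.

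This cannot be reached merely by improving Theorem \ref{thm_thin}. Indeed, let $Y$ be a set of vectors in $\{0,1\}^r$ with exactly $\Lambda$ non-zero coordinates each. Then $\Sigma_0(Y)$ lies in a box whose side lengths add up to $\Lambda|Y|$, and each function on this box is a polynomial of degree at most $\Lambda|Y|$. So the set of all $\binom r\Lambda$ such vectors is $\Lambda$-thin, and the exponent in Theorem \ref{thm_thin} has to grow with $\Lambda$. Sets of sparse vectors thus seem to be the case to understand when $r$ is comparable to $p$.

\end{document}
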